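# Truncating invariants by cells: a short proof and a correction of Löwit's comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löwit's theorem compares the equivariant K-theory of "simple varieties", notably Schubert varieties, with $TC$, $HC^-$ and topological K-theory. We prove these comparisons by attaching cells, using no resolution of a Schubert variety. The argument covers every family named in his theorem, and Schubert varieties of all types. For his classes as literally defined, the theorem is false: we give counterexamples to each of its comparisons and repair the definition.

## 1. Statements

Let $k$ be a field and $G$ a linearly reductive affine group scheme of finite type over $k$. The group is *nice* if it is an extension of a finite étale group of order invertible in $k$ by a group of multiplicative type. In positive characteristic this is automatic.

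A scheme is *$G$-projective* if it is an invariant closed subscheme of the projective space of a finite-dimensional representation. A *$G$-variety* means a proper $G$-scheme if $G$ is nice, and a $G$-projective scheme otherwise. These are the two settings of [Lö]. All maps, subschemes and sheaves are equivariant, and $\mathbb P$ parametrises quotients. Put $E^G(X)=E(\operatorname{Perf}[X/G])$ and $R(G)=K_0^G(\mathrm{pt})$.

An *abstract blow-up square* $(X,Y,Z,D)$ consists of a closed $Z\subset X$, a proper map $Y\to X$ that is an isomorphism over $X\setminus Z$, and $D=Y\times_XZ$. It is *split* if $D\to Y$ has a retraction or $Y\to X$ has a section.

### Previous work

Löwit [Lö] generates classes of varieties by the following rules.

- **(1)** The class contains the point and is closed under finite disjoint unions.
- **(2)** If $\mathcal E$ is a vector bundle of everywhere positive rank on $X$, then $X$ belongs if and only if $\mathbb P(\mathcal E)$ does.
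- **(3)** Let $\mathcal F$ be the cokernel of a map $\mathcal E_1\to\mathcal E_0$ of vector bundles on $X$, with all fibres of $\mathcal F$ nonzero. If $\mathbb P(\mathcal F)$ belongs, so does $X$.
- **(4)** If three corners of a split abstract blow-up square belong, so does the fourth.
- **(4′)** The same holds for every abstract blow-up square.

His flag-bundle versions of (2) and (3) follow by iteration. Rules (1)–(4) generate $\mathscr B$, and adding (4′) gives $\mathscr C$.

His main theorem says that $\mathscr B$ contains partial flag varieties, Schubert varieties in Grassmannians, and affine Schubert varieties for $GL_n$. It asserts (a) below on $\mathscr C$, and (b)–(f) on $\mathscr B$.

- **(a)** If $k=\bar k$ has characteristic $p$, the trace $K^G(X;\mathbb F_p)\to TC^G(X;\mathbb F_p)$ is an equivalence. The same holds $p$-adically.
- **(b)** If $k=\mathbb Q$, the trace $K_0^G(X;\mathbb Q)\to HC_0^{-,G}(X/\mathbb Q)$ is an isomorphism.
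- **(c)** If $k=\mathbb Q$, the map $K_i^G(X)\to KH_i^G(X)\oplus HC_i^{-,G}(X/\mathbb Q)$ is an isomorphism for $i\ge1$.
- **(d)** $KH^G(X)$ is connective, $KH_0^G(X)$ is finite projective over $R(G)$, and $KH_0^G(X)\otimes_{R(G)}K_*^G(\mathrm{pt})\cong KH_*^G(X)$.
- **(e)** $KH_0^G(X)\otimes_{\mathbb Z}K_*(k)\cong KH_*^G(X)$.
- **(f)** If $k=\mathbb C$, then $KH_0^G(X)\cong K^G_{\mathrm{top},0}(X)$.

All maps are the natural ones, so they respect products.

The proof in [Lö] is the only one I know. It reaches Schubert varieties through Bott–Samelson and Demazure resolutions, viewed as towers of stratified Grassmannian bundles. It then applies Jiang's semiorthogonal decompositions [Ji].

### The corrected theorem

An *affine bundle* over $U$ is a scheme $\mathbb P(\mathcal W)\setminus\mathbb P(\mathcal V)$, where $\mathcal W\to\mathcal V$ is a surjection of vector bundles on $U$ of ranks $r+1$ and $r$. Every torsor under a vector bundle is one: take $\mathcal W$ to be the sheaf of affine-linear functions and $\mathcal V=\mathcal W/\mathcal O$. In particular, a representation is an affine bundle over the point.

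Define $\mathscr B^+\subset\mathscr C^+$ by keeping (1), (2), (4), (4′) and replacing (3) by two rules.

- **(3⁺)** Rule (3) holds when $\operatorname{rk}\mathcal E_0>\operatorname{rk}\mathcal E_1$ everywhere.
- **(5)** Let $Z\subset X$ be closed, with $X\setminus Z$ a tower of affine bundles over a $G$-projective $S$. If $Z$ and $S$ belong, so does the $G$-variety $X$.

**Theorem A.**

(i) *The class $\mathscr B^+$ contains:*

- *the partial flag varieties of every representation of $G$;*
- *Schubert varieties in Grassmannians, with $G$ acting through the Borel subgroup;*
- *affine Schubert varieties for $GL_n$, with $G$ acting through $GL_n\times\mathbb G_m$, where $\mathbb G_m$ is loop rotation;*
- *every $G$-variety paved by representations. This includes finite and affine Schubert varieties of any split reductive group, with $G$ acting through the maximal torus and loop rotation.*

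(ii) *Assertion* (a) *holds on $\mathscr C^+$, and* (c), (d), (f) *hold on $\mathscr B^+$. Each of* (b) *and* (e) *holds on $\mathscr B^+$ as soon as it holds for the point. This is so whenever $\operatorname{End}_G(V)=k$ for all irreducible $V$.*

The last condition holds if $k$ is algebraically closed, or $G$ is diagonalisable, or $G$ is split connected reductive.

**Theorem B.**

(i) *For trivial $G$, each of* (a)–(f) *fails for some integral projective variety in Löwit's class $\mathscr B$. The strict inequality in* (3⁺) *cannot be weakened to $\ge$.*

(ii) *For $G=\mathbb Z/3$ over $\mathbb Q$, assertions* (b) *and* (e) *fail for the point.*

Thus I do not prove the literal statement of [Lö], and no proof of it can exist. Theorem A changes it only at the two places where Theorem B shows that it fails.

### What is new

The simplification is that a cell has the same *compactly supported* truncating invariants as a point. This removes the resolutions and Jiang's theorem. The named examples use only rules (1), (2) and (5). Gluing from cells is set aside in [Lö, Remark 1.5] because the comparisons fail for $\mathbb A^n$; compact supports remove that obstacle.

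One induction, Proposition 3, replaces the three in [Lö, Theorems 2.15, 2.18, 2.19]. The extension to all types was expected in [Lö, §1.3.3] and [Lö2, §1]. Theorem B appears to be new.

Compact supports built from blow-up descent are a known device [GS, Ku]. Closure under extensions and retracts is borrowed from Bondarko's weight structures. The auxiliary invariants and the computations on a point in §4 follow [Lö], but no result of that paper is assumed.

## 2. Background

A $k$-linear localizing invariant $E$ is *truncating* if $E(A)\simeq E(\pi_0A)$ for all connective $k$-algebra spectra $A$. We use three examples.

- Homotopy K-theory $KH$ [LT, Proposition 3.14].
- The fibre $K^{\mathrm{inf}}$ of the integral cyclotomic trace $K\to TC$ [DGM]. On $\mathbb Q$-linear categories this trace is $K\to HC^-(-/\mathbb Q)$.
- Blanc's $K_{\mathrm{top}}$ [Bl, Ko]. It commutes with filtered colimits, has value $KU$ on $\mathbb C$, and receives a map from $KH$ [AH].

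Fix a truncating $E$. Write $H=E^G$ and $H(X,Z)=\operatorname{fib}(H(X)\to H(Z))$. We need three general properties, all also used in [Lö].

**Projective bundles (P).** If $\mathcal E$ has rank $r$ and $q:\mathbb P(\mathcal E)\to X$ is the projection, the functors $q^*(-)\otimes\mathcal O(j)$, for $0\le j<r$, induce $H(X)^r\simeq H(\mathbb P(\mathcal E))$ [Kh, Theorem B].

**Nilinvariance (N).** $H$ is unchanged by nilpotent or derived thickenings. For nice $G$ see [ES, §5.2]. For equivariantly quasi-projective derived schemes in characteristic zero see [LS, Theorem 6.35].

**Descent (D).** For an abstract blow-up square of $G$-varieties, $H(X,Z)\to H(Y,D)$ is an equivalence. For nice $G$ this is [ES, Corollary 5.2.6], extending [LT, Theorem A.2]. The appendix proves it for the remaining groups.

## 3. Cells

A *compactification* of $U$ is a $G$-variety $X$ with a closed subscheme $Z$ such that $U=X\setminus Z$.

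**Lemma 1.** *Up to equivalence, $H_c(U):=H(X,Z)$ is independent of the compactification.*

*Proof.* Given a second one $(X',Z')$, let $X''$ be the schematic closure of the diagonal copy of $U$ in $X\times X'$. Both projections from $X''$ are proper and are isomorphisms over $U$. The preimages of $Z$ and $Z'$ have the same support. Apply (D) and (N). ∎

**Lemma 2.** *Let $A\to U$ be an affine bundle. If $U$ has a $G$-projective compactification, so does $A$, and $H_c(A)\simeq H_c(U)$.*

*Proof.* Write $A=\mathbb P(\mathcal W)\setminus\mathbb P(\mathcal V)$. After twisting both bundles by an ample line bundle, $\mathcal W$ is generated by a finite-dimensional representation $M\subset\Gamma(U,\mathcal W)$. The quotients $M\otimes\mathcal O\to\mathcal W\to\mathcal V$ define a map from $U$ to a flag variety of $M$. Closing up its graph gives a $G$-projective compactification $(X,Z)$ to which the surjection $\mathcal W\to\mathcal V$ extends.

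Put $P=\mathbb P_X(\mathcal W)$ and $Q=\mathbb P_X(\mathcal V)$. Then $(P,Q\cup P_Z)$ compactifies $A$. By (D), $H(Q\cup P_Z,P_Z)\simeq H(Q,Q_Z)$. Hence, by (P),
$$H_c(A)\simeq\operatorname{fib}\big(H(P,P_Z)\to H(Q,Q_Z)\big)\simeq\operatorname{fib}\big(H(X,Z)^{r+1}\to H(X,Z)^r\big).$$
Since $\mathcal O_P(j)$ restricts to $\mathcal O_Q(j)$, the last map is the identity on the first $r$ summands. Its fibre is therefore $H(X,Z)$. ∎

**Proposition 3.** *If $X\in\mathscr B^+$, then $H(X)$ is obtained from $H(\mathrm{pt})$ by finitely many extensions and retracts. If $X\in\mathscr C^+$, the same holds with shifts also allowed.*

*Proof.* We check that each rule preserves the property. Finite sums are extensions, which handles (1). Rule (2) follows from (P), applied on the open and closed loci of constant rank.

An abstract blow-up square gives a fibre sequence
$$H(X)\to H(Y)\oplus H(Z)\to H(D).$$
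This handles (4′). If the square is split, so is the sequence, and $H(X)\oplus H(D)\simeq H(Y)\oplus H(Z)$. Each term is then a retract of a sum of two others. This handles (4).

For (5), Lemmas 1 and 2 give $H(X,Z)\simeq H(S)$. So there is a fibre sequence
$$H(S)\to H(X)\to H(Z).$$

For (3⁺), let $q:\mathbb P(\mathcal E_0)\to X$ be the projection. Let $f:\mathbf Y\to X$ be the derived zero scheme of $q^*\mathcal E_1(-1)\to\mathcal O$, whose classical scheme is $\mathbb P(\mathcal F)$. Its Koszul complex has terms $(q^*\Lambda^j\mathcal E_1)(-j)$ with $0\le j<\operatorname{rk}\mathcal E_0$. The functor $Rq_*$ kills those with $j>0$, so $Rf_*\mathcal O=\mathcal O_X$. As $f$ is proper and quasi-smooth, $Rf_*$ preserves perfect complexes. It is left inverse to $f^*$ by the projection formula. By (N), $H(X)$ is a retract of $H(\mathbb P(\mathcal F))$. ∎

Vanishing of one homotopy group is preserved by extensions and retracts. This gives the following.

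**Corollary 4.** *If $E_i^G(\mathrm{pt})=0$, then $E_i^G$ vanishes on $\mathscr B^+$. If $E^G(\mathrm{pt})=0$, then $E^G$ vanishes on $\mathscr C^+$.*

## 4. Proof of Theorem A

### The examples

A full flag variety is a tower of projective bundles over the point and over each partial flag variety. So rule (2) gives all partial flag varieties.

Rule (5) with $S=\mathrm{pt}$ gives every $G$-variety paved by representations. The Bruhat and Iwahori decompositions are such pavings for the torus, since each cell is a product of root subgroups. If $G$ preserves a full flag in $k^n$, linear reductivity splits the flag. Then $G$ acts through a split maximal torus of the Borel subgroup, so Schubert varieties in Grassmannians are covered.

It remains to treat $GL_n\times\mathbb G_m$ acting on an affine Schubert variety. This variety is equivariantly projective and is a finite union of orbits $\mathrm{Gr}_\lambda$ of $GL_n(k[[t]])$. By (5), it suffices to recall why each orbit is a tower of affine bundles over a partial flag variety.

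Regard $\Gamma_i=GL_n(k[t]/t^i)$ as an algebraic group over $k$. The stabiliser of the lattice $\bigoplus_a t^{\lambda_a}k[[t]]e_a$ has image
$$\Pi_i=\{g\in\Gamma_i:\ t^{\max(\lambda_a-\lambda_b,0)}\text{ divides }g_{ab}\text{ for all }a,b\}.$$
Then $\Gamma_1/\Pi_1$ is a partial flag variety, and $\Gamma_i/\Pi_i=\mathrm{Gr}_\lambda$ for large $i$.

For $i\ge1$, the kernel $N=1+t^i\mathfrak{gl}_n$ of $\Gamma_{i+1}\to\Gamma_i$ is a vector group. The map
$$\Gamma_{i+1}/\Pi_{i+1}\longrightarrow\Gamma_{i+1}/N\Pi_{i+1}=\Gamma_i/\Pi_i$$
is the homogeneous bundle whose fibre is the vector space $N/(N\cap\Pi_{i+1})$. On this fibre $N$ acts by translations, while $\Pi_{i+1}$ and loop rotation act linearly. So the map is an equivariant affine bundle. This proves (i).

### The comparisons

Representations of $G$ are semisimple. Therefore
$$\operatorname{Perf}(BG)\simeq\bigoplus_V\operatorname{Perf}(\Delta_V),\tag{4.1}$$
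where $V$ runs over the irreducibles and $\Delta_V=\operatorname{End}_G(V)$ is a finite-dimensional division algebra. The invariants $K$, $KH$, $HH$, $THH$ and $K_{\mathrm{top}}$ commute with this sum. In particular, $\mathbf R:=K^G(\mathrm{pt})\simeq KH^G(\mathrm{pt})$ is connective.

**(a)** Here every $\Delta_V$ is $k$. The trace $K(k)/p\to TC(k)/p$ is an equivalence [CMM, Theorem C]. Also $TC/p$ commutes with sums of connective cyclotomic spectra [CMM, Theorem 2.7]. Hence $K^{\mathrm{inf}}/p$ vanishes on $BG$, and so on $\mathscr C^+$ by Corollary 4. An equivalence modulo $p$ is an equivalence after $p$-completion.

**(b)** Each $\Delta_V$ is separable over $\mathbb Q$, so $HH^G(\mathrm{pt})$ is concentrated in degree zero. Thus
$$HC_i^{-,G}(\mathrm{pt})=0\quad(i>0),\qquad HC_0^{-,G}(\mathrm{pt})=\bigoplus_V\Delta_V/[\Delta_V,\Delta_V].\tag{4.2}$$
The trace sends $[V]$ to $1\in\Delta_V$. So (b) holds for the point if every $\Delta_V$ is $\mathbb Q$.

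Assume (b) for the point. Since $HC^-_1$ and $K_{-1}$ vanish on $BG$, so do $\pi_0$ and $\pi_{-1}$ of $K^{\mathrm{inf}}\otimes\mathbb Q$. By Corollary 4 these two groups vanish on $\mathscr B^+$. This gives (b).

**(c)** Let $L$ be the pushout of $KH\leftarrow K\to HC^-$. It is the cofibre of $K^{\mathrm{inf}}\to KH$, hence is truncating. There is a long exact sequence
$$\cdots\to L_{i+1}\to K_i\to KH_i\oplus HC_i^-\to L_i\to\cdots.\tag{4.3}$$
On $BG$ we have $K=KH$, so $L=HC^-$. By (4.2) and Corollary 4, $L_i^G$ vanishes on $\mathscr B^+$ for $i\ge1$. Now use (4.3).

**(d)** Every functor used in §3 is $\operatorname{Perf}(BG)$-linear. So for $E=KH$, Proposition 3 holds in $\mathbf R$-modules. Since $\pi_{-1}\mathbf R=0$, every extension between retracts of finite free $\mathbf R$-modules splits. Hence $KH^G(X)$ is a retract of some $\mathbf R^m$. The assertions in (d) hold for $\mathbf R^m$ and pass to retracts.

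**(e)** For the point, (e) reads $R(G)\otimes K_*(k)\cong K_*^G(\mathrm{pt})$. This follows from (4.1) if every $\Delta_V$ is $k$. Whenever it holds, substituting it into (d) gives (e) for $X$.

**(f)** On $BG$, the map $KH_0\to K_{\mathrm{top},0}$ is bijective, and $K_{\mathrm{top},1}=KH_{-1}=0$, by (4.1). So $\pi_0$ and $\pi_{-1}$ of $\operatorname{fib}(KH\to K_{\mathrm{top}})$ vanish there. Apply Corollary 4. ∎

## 5. Proof of Theorem B

This section is not needed for Theorem A.

The proof of [Lö, Theorem 2.15] takes from [Ji] that $\operatorname{Perf}(X)$ is a semiorthogonal summand of the derived projectivisation whenever $\mathcal F$ has nonzero fibres. But the rank in [Ji] is that of the complex, $\operatorname{rk}\mathcal E_0-\operatorname{rk}\mathcal E_1$. The complex $\mathcal E\xrightarrow{t}\mathcal E$ used for affine Schubert varieties has rank zero, so the gap affects those examples too. We show that rule (3) itself is invalid.

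### A construction

Let $G$ be trivial. Let $V$ be the space of linear forms on $\mathbb P^2$, put $V_d=\operatorname{Sym}^dV$, and let $\check{\mathbb P}^2$ be the dual plane. Let $S$ be a point or, in the last example, another $\mathbb P^2$. Choose a subbundle $I\subset V_d\otimes\mathcal O_S$ with $0<\operatorname{rk}I<d$ such that:

> (∗) No nonzero element of a geometric fibre $I_s$ has a linear factor, and the common zero scheme $Z\subset S\times\mathbb P^2$ of $I$ is smooth.

The points of $P=\mathbb P_S((V_d\otimes\mathcal O)/I)$ are pairs $(s,[\varphi])$, where $\varphi$ is a nonzero functional on $V_d$ killing $I_s$. On $P$ define
$$\mathcal F=\operatorname{coker}\big(V_{d-1}\otimes\mathcal O(-1)\to V^*\otimes\mathcal O\big),\qquad g\otimes\varphi\mapsto(v\mapsto\varphi(vg)).$$
Its fibre is dual to $N_\varphi=\{v\in V:\varphi(vV_{d-1})=0\}$.

The scheme $Y=\mathbb P(\mathcal F)\subset P\times\check{\mathbb P}^2$ is cut out by the bilinear equations $\varphi(vV_{d-1})=0$. By (∗), multiplication by any $v\ne0$ embeds $V_{d-1}$ in $V_d/I_s$. So $Y$ is a projective bundle over $S\times\check{\mathbb P}^2$, and $Y\in\mathscr B$.

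Let $X\subset P$ be the reduced image of $Y$. It is integral, $\mathcal F|_X$ has nonzero fibres, and $\mathbb P(\mathcal F|_X)=Y$. **By rule (3), $X\in\mathscr B$.**

Since $\varphi\neq0$, we have $\dim N_\varphi\le2$. If equality holds, $N_\varphi$ generates the ideal of a point $z\in\mathbb P^2$. Then $\varphi$ is evaluation at $z$, and $(s,z)\in Z$. The converse is clear. So $\mathcal F|_X$ has rank two on the Veronese image of $Z$ and rank one elsewhere.

Both strata are reduced. Hence $Y\to X$ is an isomorphism outside $Z$, and over $Z$ it is a $\mathbb P^1$-bundle $q:D\to Z$. For every truncating $E$, (D) and (P) give a fibre sequence
$$E(X)\to E(Y)\xrightarrow{\ \rho\ }E(Z),\qquad \rho=Rq_*\big((-)|_D\otimes\mathcal O(-1)\big).\tag{5.1}$$
Here $E(Y)$ is a finite sum of copies of $E(k)$. Also $KH=K$ on the smooth schemes $Y$ and $Z$.

Suppose $S$ is a point. By (P), $K_*(Y)$ is spanned over $K_*(k)$ by the bundles $\mathcal O_P(a)\boxtimes\mathcal O(b)$ with $b=0,1,2$. Their images under $\rho$ are $0$, $\mathcal O_Z(da)$ and $\mathcal F|_Z(da)$. Moreover $\mathcal F|_Z=(V^*\otimes\mathcal O_Z)/\mathcal O_Z(-1)$. Therefore
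$$\rho(K_*(Y))\subset\sum_jK_*(k)\cdot[\mathcal O_Z(j)].\tag{5.2}$$

### A conic: (d) and (e) fail over every field

Let $I$ be spanned by $xz-y^2$, so $Z\cong\mathbb P^1$. Then $X$ is the cubic threefold
$$\det\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix}=0\quad\text{in }\mathbb P^4.$$
By (5.2), all classes in $\rho(K_0(Y))$ have even degree. So $KH_{-1}(X)=K_0(Z)/\rho(K_0(Y))$ surjects onto $\mathbb Z/2$. This contradicts (d) and (e). Here $\mathcal F$ is presented by a square matrix, so the inequality in (3⁺) must be strict.

### An ordinary cubic: (a) fails

Let $k=\bar k$ have characteristic $p$. Let $I$ be spanned by the equation of an ordinary elliptic curve $Z$. Since $K(Z)$ is connective, $K_{-1}(Z;\mathbb F_p)=0$.

On the other hand, [GH] gives a spectral sequence
$$H^s_{\text{ét}}(Z,\Omega^t_{\log})\Rightarrow TC_{t-s}(Z;\mathbb F_p).$$
Its terms vanish for $s\ge3$, so $H^1_{\text{ét}}(Z,\mathbb F_p)\ne0$ survives in degree $-1$. Thus $K^{\mathrm{inf}}(Z)/p\ne0$. As $K^{\mathrm{inf}}(Y)/p=0$, (5.1) gives $K^{\mathrm{inf}}(X)/p\ne0$.

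### Nine points: (b) and (f) fail

Let $k$ be $\mathbb Q$ or $\mathbb C$. On the cubic $f_1=x^3-y^2z=0$, take the points $(t:1:t^3)$ with $t=1,2,\dots,8,-36$. No three of these parameters sum to zero, so no three of the points are collinear.

Cubic monomials restrict to $1,t,\dots,t^7,t^9$. The nine parameters sum to zero, so some cubic $f_2$ restricts to $\prod_i(t-t_i)$. Put $I=\langle f_1,f_2\rangle$. By Bézout, $Z$ consists of these nine reduced points. A line contained in a member of $I$ would meet $f_1=0$ in three points of $Z$. So (∗) holds.

By (5.1) and (5.2), a subgroup of $KH_0(X)$ surjects onto $(k^\times)^9/k^\times$.

Over $\mathbb C$, the group $KH_0(X)$ is therefore uncountable. But $K_{\mathrm{top},0}(X)$ is finitely generated by (5.1). So (f) fails.

Over $\mathbb Q$, the space $KH_0(X)\otimes\mathbb Q$ is infinite-dimensional, while $L_0(X)$ is finite-dimensional by (5.1). Choose a nonzero element in the kernel of the map between them. By (4.3) it lifts to a nonzero element of $K_0(X;\mathbb Q)$ with zero trace. So (b) fails.

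### A family of quartics: (c) fails

Let $k=\mathbb Q$, $S=\mathbb P^2$ and $d=4$. Let $I\cong\mathcal O_S(-3)$ be given by a general form of bidegree $(3,4)$. Vanishing on $\{s\}\times\ell$ imposes five linear conditions, whereas the pairs of a point $s$ and a line $\ell$ form a fourfold. With Bertini's theorem, this gives (∗).

The smooth threefold $Z$ has $\omega_Z=\mathcal O(0,1)$. By the Hochschild–Kostant–Rosenberg theorem, its top Hochschild group is $HH_3(Z)=H^0(\omega_Z)\ne0$. Hence $L_3(Z)=HC_3^-(Z)\ne0$. Since $L_3(Y)=0$, (5.1) gives $L_2(X)\ne0$. By (4.3), assertion (c) cannot hold for both $i=1$ and $i=2$. This proves (i).

### The group $\mathbb Z/3$

Over $\mathbb Q$, the algebras in (4.1) are $\mathbb Q$ and $\mathbb Q(\zeta_3)$. For the point, the two sides of (b) have dimensions $2$ and $3$. The group $K_1^G(\mathrm{pt})=\mathbb Q^\times\times\mathbb Q(\zeta_3)^\times$ has 3-torsion, whereas $R(G)\otimes K_1(\mathbb Q)$ has none. So (e) fails as well. ∎

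## Appendix. Descent for reductive groups

Let $k$ have characteristic zero. We prove (D) for $G$-projective schemes by the derived blow-up method of Kerz–Strunk–Tamme and Khan; compare [Lö, Appendix B]. By (N), we may ignore nilpotents.

We use two facts that hold for every localizing invariant. It satisfies Mayer–Vietoris for invariant open covers of these schemes [BKRS, Corollary 4.1.2]. It also sends the blow-up square of a quasi-smooth closed immersion to a cartesian square [Kh, Theorem A].

**Step 1: derived blow-ups.** Let $\sigma:\mathcal N\to\mathcal O_X$ be a map from a vector bundle of positive rank, with image ideal $J$. Let $B\subset\mathbb P(\mathcal N)$ be the locus where $\sigma$ factors through $\mathcal O(1)$. This is the classical scheme underlying the blow-up of the derived zero scheme of $\sigma$.

Khan's theorem and (N) give $H(X,V(J))\simeq H(B,B_{V(J)})$. The same holds with any closed $Z\supset V(J)$ in place of $X$. Taking fibres gives
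$$H(X,Z)\simeq H(B,B_Z).$$

**Step 2: closed covers.** Let $X=X_1\cup X_2$ be a closed cover, with $Z=X_1\cap X_2$. We claim that $H(X,X_2)\simeq H(X_1,Z)$.

Choose bundles $\mathcal N_i$ surjecting onto the ideals of $X_i$, and take $\mathcal N=\mathcal N_1\oplus\mathcal N_2$. Step 1, applied to $X$, $X_1$ and $X_2$, reduces the claim to the cover $B=B_{X_1}\cup B_{X_2}$. Here
$$B_{X_1}\setminus B_Z\subset\mathbb P(\mathcal N_2),\qquad B_{X_2}\setminus B_Z\subset\mathbb P(\mathcal N_1).$$
The two projective subbundles are disjoint, so their complements give an open cover of $B$. On each of these opens, and on their intersection, one member of the closed cover contains the other. The claim is trivial there, and Mayer–Vietoris proves it on $B$.

**Step 3: ordinary blow-ups.** In Step 1 we have $B=\mathrm{Bl}_JX\cup B_Z$. By Step 2, (D) holds for $\mathrm{Bl}_JX\to X$ and any $Z\supset V(J)$.

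**Step 4: the general case.** Let $f:Y\to X$ be an isomorphism over $U=X\setminus Z$. By Step 2, replace $X$ and $Y$ by the reduced closures of $U$. Embed $Y$ in $\mathbb P(M)$. The image $\mathcal Q$ of $M\otimes\mathcal O_X\to f_*\mathcal O_Y(1)$ is invertible on $U$.

Let $X'$ be the blow-up of the first Fitting ideal of $\mathcal Q$, which is invariant and trivial on $U$. The strict transform of $\mathcal Q$ is invertible [St, Tag 0ESN]. As a quotient of $M\otimes\mathcal O_{X'}$, it defines a map $g:X'\to Y$ over $X$ extending the identity of $U$.

By Step 3, $g^*f^*$ is an equivalence on relative terms. The same argument applied to $g$ gives $h$ with $h^*g^*$ an equivalence. Thus $g^*$ is an equivalence, and so is $f^*$. ∎
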